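\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Fact}[Lemma]{Fact}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\nb}{\overline{\mathfrak n}}

\title{An elementary proof of the uniformly bounded multiplicity theorem for degenerate principal series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a real reductive Lie group, $Q$ a parabolic subgroup and $H$ a closed subgroup. Generalizing a theorem of T.~Kobayashi and T.~Oshima, T.~Tauchi bounded the multiplicities of $C^\infty(G/Q,\eta)$ in $C^\infty(G/H,\tau)$ by a constant times $\dim\eta\cdot\dim\tau$ when $H_\C$ has finitely many orbits on $G_\C/Q_\C$. His proof rests on hyperfunctions and holonomic $\mathcal D$-modules. We give a short proof that uses neither. We evaluate invariant distributions on polynomials times one bump function, and count dimensions with the Hilbert function of one commutative ring.
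\end{abstract}

\noindent{\bf Keywords}: multiplicity, degenerate principal series, spherical variety, invariant distribution, Hilbert function.\\
{\bf MSC2020}: primary 22E46; secondary 22E45, 46F10.

\section{Introduction}
Let $H$ be a closed subgroup and $Q$ a parabolic subgroup of a real reductive Lie group $G$. This article gives a new proof of Tauchi's bound \cite{T} for the intertwining operators from representations induced from $Q$ to those induced from $H$. Apart from the basic structure of $G/Q$, the proof needs only Hilbert's basis theorem, the growth of Hilbert functions, and the Weierstrass approximation theorem. Section~\ref{background} recalls the background, and Section~\ref{main} states the results.

\subsection{Finite and Bounded Multiplicities}
\label{background}
For a finite-dimensional representation $(\tau,V_\tau)$ of $H$, let $C^\infty(G/H,\tau)$ be the Fr\'echet space of smooth maps $f\colon G\to V_\tau$ with $f(gh)=\tau(h)^{-1}f(g)$ for $h\in H$. The group $G$ acts on it by left translation. Intertwining operators are always continuous. We write $\hat H_{\rm f}$ for the set of classes of irreducible finite-dimensional representations of $H$, and $\hat G_{\rm smooth}$ for that of irreducible admissible smooth Fr\'echet representations of $G$ of moderate growth. A complexification of a Lie group $S$ is a complex Lie group $S_\C$ with Lie algebra $\mathfrak s\otimes_\R\C$ in which $S$ is a closed subgroup.

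Kobayashi and Oshima showed that orbits on flag varieties control multiplicities.

\begin{Fact}[{\cite[Thms.~A and B]{KO}}]
\label{KO}
Let $G\supset H$ be real algebraic groups, with $G$ reductive.
\begin{enumerate}[(1)]
\item The space $\Hom_G(\pi,C^\infty(G/H,\tau))$ is finite-dimensional for all $\pi\in\hat G_{\rm smooth}$ and $\tau\in\hat H_{\rm f}$ if and only if a minimal parabolic subgroup $P$ has an open orbit on $G/H$.
\item Its dimension is at most $C\dim\tau$, with $C$ independent of $\pi$ and $\tau$, if and only if a Borel subgroup $B\subset G_\C$ has an open orbit on $G_\C/H_\C$.
\end{enumerate}
\end{Fact}

The geometric condition in (2) is equivalent to $\#(H_\C\backslash G_\C/B)<\infty$ \cite{Br,V}. For a general parabolic subgroup $Q$, the finiteness of $H\backslash G/Q$ does not even force finite multiplicities for representations induced from $Q$ \cite{T0}. The finiteness of the set of complex double cosets, on the other hand, gives a uniform bound.

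\subsection{Main Theorems}
\label{main}
We prove the following theorem in the generality in which Tauchi stated it. In particular, $H$ need not be algebraic.

\begin{Theorem}[{\cite[Thm.~1.13]{T}}]
\label{mult}
Let $G$ be a real reductive Lie group, $Q$ a parabolic subgroup and $H$ a closed subgroup, with complexifications $Q_\C,H_\C\subset G_\C$. Assume that $H_\C$ has finitely many connected components and finitely many orbits on $G_\C/Q_\C$. Then there is $C>0$ such that
\[
\dim\Hom_G\bigl(C^\infty(G/Q,\eta),C^\infty(G/H,\tau)\bigr)\le C\dim\eta\cdot\dim\tau
\]
for all finite-dimensional representations $\eta$ of $Q$ and $\tau$ of $H$.
\end{Theorem}

We deduce it from an estimate for first-order systems on $\R^n$. For a polynomial map $v\colon\C^n\to\C^n$, let $\partial_v$ be the vector field on $\R^n$ whose coefficients are the components of $v$. Given such maps $v_1,\dots,v_r$, put
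\[
\Lambda:=\{(x,t)\in\C^n\times\C^n\mid t\cdot v_j(x)=0\ \text{ for } 1\le j\le r\},
\]
where the dot is the standard bilinear pairing. Given also a finite-dimensional complex vector space $W$ and ${\rm End}(W)$-valued polynomials $A_j$, put
\[
L_j:=\partial_{v_j}+A_j(x)\qquad(1\le j\le r).
\]
Let $\Sol(L)$ be the space of continuous linear forms $u$ on $C_c^\infty(\R^n,W)$ with $u\circ L_j=0$ for all $j$. Let $U\subset\R^n$ be the open unit ball, and $\Sol(L)|_U$ the space of restrictions of these forms to $C_c^\infty(U,W)$.

\begin{Theorem}
\label{local}
Assume that $\dim\Lambda\le n$, and fix an integer $d\ge0$ with $\deg v_j\le d$ for all $j$. Then there is $C>0$, depending only on $v_1,\dots,v_r$ and $d$, such that
\[
\dim\Sol(L)|_U\le C\dim W
\]
for every $W$ and all $A_1,\dots,A_r$ of degree at most $d$.
\end{Theorem}

\begin{Remark}
The proof in \cite{T} uses Whitney and semianalytic stratifications, Kashiwara's constructibility theorem, local cohomology, and the regularization of holonomic $\mathcal D$-modules. It passes through a bound for invariant hyperfunctions under general analytic actions \cite[Thm.~1.14]{T}. We do not reprove that auxiliary theorem. Theorem~\ref{local} takes its place.

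Kobayashi \cite[Thm.~3.1]{Ko} later sharpened the factor $\dim\eta$ for algebraic groups, and Kitagawa \cite{Ki} obtained uniform bounds by following Bernstein's multiplicity through direct and inverse images of $\mathcal D$-modules. The result closest to Theorem~\ref{local} is the effective Bernstein--Kashiwara theorem of Aizenbud, Gourevitch and Minchenko \cite[Sect.~3]{AGM}. It concerns tempered distributions, and its proof uses $\mathcal D$-modules and the Weil representation. Their multiplicity bounds are uniform for each fixed $\dim\tau$, but are not shown there to be linear in $\dim\tau$.
\end{Remark}

\begin{Remark}
Several ideas below are borrowed. Comparing a lower bound of order $k^n$ with a Hilbert function is Bernstein's method \cite{Be}. Our lower bound is the usual argument that bounds the number of solutions of a system by its rank, applied after a Fourier--Laplace transform. Choosing weights that make a perturbation negligible is standard in Gr\"obner theory; see \cite{SST}. The observation that a linear bound should follow because the principal symbols do not involve the representations is Tauchi's \cite[Sect.~4]{T}. What we add is a family of test functions to which these ideas apply directly, so that no structure theory of the solutions is needed.
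\end{Remark}

Section~\ref{prelim} collects three standard lemmas, with proofs. Theorem~\ref{local} is proved in Section~\ref{count}, and Theorem~\ref{mult} in Section~\ref{proofmult}. Section~\ref{borel} is a supplement, which derives the bound in Fact~\ref{KO}~(2) from Theorem~\ref{local}.

\section{Preliminaries on Ideals and Vector Fields}
\label{prelim}

\subsection{Polynomial ideals}
We quote one result from commutative algebra.

\begin{Fact}[{\cite[Chap.~9, \S3]{CLO}}]
\label{hilbert}
Let $I$ be an ideal in a complex polynomial ring $R$ whose zero set has dimension at most $n$. There is $C_0>0$ such that, for all $k\ge0$, the polynomials of degree at most $k$ span a subspace of $R/I$ of dimension at most $C_0(k+1)^n$.
\end{Fact}

Let $R=\C[z,t]$, where $z$ and $t$ are finite sets of variables. Let $R_{a,l}$ consist of the polynomials that have degree at most $a$ in $z$ and are homogeneous of degree $l$ in $t$. It is zero if $a<0$ or $l<0$.

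\begin{Lemma}
\label{division}
Let $I=(\sigma_0,\dots,\sigma_r)\subset R$, where $\sigma_j$ is homogeneous of degree $e_j$ in $t$. There is an integer $c\ge0$ such that
\[
I\cap R_{a,l}\subset\sum_j\sigma_jR_{a+c,\,l-e_j}\qquad\text{for all }a,l.
\]
\end{Lemma}

\begin{proof}
For nonzero $f\in I$ homogeneous in $t$, let $f^{\rm top}$ be its part of highest degree in $z$. By the basis theorem, the ideal generated by all these $f^{\rm top}$ is generated by finitely many of them, say the $f_i^{\rm top}$, of bidegrees $(a_i,l_i)$. If $f\in I\cap R_{a,l}$ has degree $a$ in $z$, then $f^{\rm top}=\sum q_if_i^{\rm top}$ with $q_i$ of bidegree $(a-a_i,l-l_i)$. Hence $f-\sum q_if_i\in I\cap R_{a-1,l}$. Induction on $a$ gives $I\cap R_{a,l}\subset\sum_if_iR_{a,\,l-l_i}$. Now choose $c$ so that $f_i\in\sum_j\sigma_jR_{c,\,l_i-e_j}$ for every $i$.
\end{proof}

\subsection{Polynomial vector fields}

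\begin{Lemma}
\label{coordinates}
Let $\mathfrak s=\mathfrak u\oplus\mathfrak r$ be the Lie algebra of a real or complex Lie group, where $\mathfrak u$ is a subalgebra of $\ad$-nilpotent elements of $\mathfrak s$. For $Y\in\mathfrak s$ there are unique polynomial maps $v_Y\colon\mathfrak u\to\mathfrak u$ and $b_Y\colon\mathfrak u\to\mathfrak r$ such that, for each $x\in\mathfrak u$, the curves
\[
s\mapsto\exp(sY)\exp(x)\qquad\text{and}\qquad s\mapsto\exp\bigl(x+sv_Y(x)\bigr)\exp\bigl(sb_Y(x)\bigr)
\]
have the same derivative at $s=0$. These maps are linear in $Y$ and compatible with complexification.
\end{Lemma}

\begin{proof}
By the formula for the differential of $\exp$, the condition reads
\[
e^{-\ad x}Y=J(x)v_Y(x)+b_Y(x),\qquad J(x):=\sum_{k\ge0}\frac{(-\ad x)^k}{(k+1)!}\Big|_{\mathfrak u}.
\]
Since $\ad x$ is nilpotent, $e^{-\ad x}$, $J(x)$ and $J(x)^{-1}$ are polynomial in $x$. Project the equation to $\mathfrak u$ and to $\mathfrak r$, and solve.
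\end{proof}

\begin{Lemma}
\label{conormal}
Let a complex Lie group $H_\C$ with finitely many components act holomorphically on a complex manifold $X$ with finitely many orbits. Suppose that in a holomorphic chart $\C^n\hookrightarrow X$ a basis of $\mathfrak h_\C$ acts by polynomial vector fields $v_1,\dots,v_r$. Then $\dim\Lambda\le n$.
\end{Lemma}

\begin{proof}
The vectors $v_j(x)$ span the tangent space of the orbit through $x$. So the algebraic set $\Lambda\subset T^*\C^n$ lies in the union of the conormal bundles of the orbits. These are finitely many second countable immersed complex submanifolds of dimension $n$, and they cannot cover a complex submanifold of larger dimension.
\end{proof}

\section{Upper bound for the distribution solutions}
\label{count}
In this section we prove Theorem~\ref{local}. Take $u_1,\dots,u_m\in\Sol(L)$ whose restrictions to $U$ are linearly independent, and put $u=(u_1,\dots,u_m)$. Then $u$ maps $C_c^\infty(U,W)$ onto $\C^m$. We have to bound $m$.

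Put $\rho(x)=1-\sum x_i^2$ and $R=\C[x_1,\dots,x_n,y,t_1,\dots,t_n]$. We use the spaces $R_{a,l}$ with $z=(x,y)$. For $p\in R\otimes W$ and $t\in\R^n$, define
\[
[p]_t(x):=p\bigl(x,1/\rho(x),t\bigr)\,e^{t\cdot x-1/\rho(x)}\quad(x\in U),\qquad [p]_t(x):=0\quad(x\notin U).
\]
Then $[p]_t\in C_c^\infty(\R^n,W)$, and it depends continuously on $t$. We obtain a $\C[t]$-linear map
\[
\Phi\colon R\otimes W\to C(\R^n,\C^m),\qquad \Phi(p)(t):=u([p]_t).
\]
Writing $v_{ji}$ for the components of $v_j$, set
\begin{gather*}
\sigma_0:=\rho(x)y-1,\qquad\sigma_j:=t\cdot v_j(x)\quad(1\le j\le r),\\
D_j:=\sum_{i=1}^nv_{ji}(x)\Bigl(\frac{\partial}{\partial x_i}+2x_iy^2\Bigl(\frac{\partial}{\partial y}-1\Bigr)\Bigr)+A_j(x).
\end{gather*}
Clearly $[\sigma_0p]_t=0$. Since $\partial(1/\rho)/\partial x_i=2x_i/\rho^2$, the chain rule gives $L_j[p]_t=[\sigma_jp+D_jp]_t$. Therefore
\begin{equation}
\label{relations}
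\Phi(\sigma_0p)=0,\qquad\Phi(\sigma_jp)=-\Phi(D_jp)\quad(1\le j\le r).
\end{equation}
The only property of $D_j$ that we use is
\begin{equation}
\label{degree}
D_j(R_{a,l}\otimes W)\subset R_{a+d+3,\,l}\otimes W.
\end{equation}

Let $I=(\sigma_0,\dots,\sigma_r)\subset R$. Its zero set is isomorphic to the open subset $\{\rho\ne0\}$ of $\Lambda$, so it has dimension at most $n$. Take $C_0$ from Fact~\ref{hilbert} and $c$ from Lemma~\ref{division}, and put
\[
N:=c+d+4,\qquad F_k:=\sum_{a+Nl\le k}R_{a,l}.
\]
Thus $F_k$ is the filtration in which $x$ and $y$ have weight $1$ and $t$ has weight $N$. The constants $C_0$ and $N$ depend only on $v_1,\dots,v_r$ and $d$. We estimate $\dim\Phi(F_k\otimes W)$ from both sides.

\begin{Lemma}
\label{upper}
For all $k\ge0$, we have $\dim\Phi(F_k\otimes W)\le C_0(k+1)^n\dim W$.
\end{Lemma}

\begin{proof}
Let $p\in(I\cap R_{a,l})\otimes W$ with $a+Nl\le k$. By Lemma~\ref{division}, $p=\sum_{j=0}^r\sigma_jq_j$ with $q_j\in R_{a+c,\,l-1}\otimes W$ for $j\ge1$. By \eqref{relations}, \eqref{degree} and the choice of $N$,
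\[
\Phi(p)=-\sum_{j=1}^r\Phi(D_jq_j)\in\Phi(R_{a+N-1,\,l-1}\otimes W)\subset\Phi(F_{k-1}\otimes W).
\]
As $I$ is homogeneous in $t$, this shows that $\Phi((I\cap F_k)\otimes W)\subset\Phi(F_{k-1}\otimes W)$. Let $\overline F_k$ be the image of $F_k$ in $R/I$. Then $\overline F_k/\overline F_{k-1}=F_k/(I\cap F_k+F_{k-1})$, so $\Phi$ induces a surjection
\[
(\overline F_k/\overline F_{k-1})\otimes W\twoheadrightarrow\Phi(F_k\otimes W)/\Phi(F_{k-1}\otimes W).
\]
Summing dimensions, with $F_{-1}=0$, gives $\dim\Phi(F_k\otimes W)\le\dim\overline F_k\cdot\dim W$. Elements of $F_k$ have total degree at most $k$, so Fact~\ref{hilbert} finishes the proof.
\end{proof}

\begin{Lemma}
\label{lower}
There is $k_0\ge0$ such that $\dim\Phi(F_{Nl+k_0}\otimes W)\ge m\binom{n+l}{n}$ for all $l\ge0$.
\end{Lemma}

\begin{proof}
Let $\psi$ be the bump function equal to $e^{-1/\rho}$ on $U$ and to $0$ elsewhere. The map $f\mapsto u(\psi f)$ from $C^\infty(\R^n,W)$ to $\C^m$ is continuous. It is onto, because every element of $C_c^\infty(U,W)$ has the form $\psi f$. Polynomials are dense in $C^\infty(\R^n,W)$ by the Weierstrass theorem \cite[Chap.~15]{Tr}. Hence there are $p_1,\dots,p_m\in\C[x]\otimes W$ such that the vectors $\Phi(p_i)(0)=u(\psi p_i)$ form a basis of $\C^m$.

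By continuity, the $\Phi(p_i)(t)$ form a basis for all $t$ near $0$. So in any relation $\sum c_i(t)\Phi(p_i)=0$ with $c_i\in\C[t]$, the $c_i$ vanish near $0$ and are therefore zero. Thus the $m\binom{n+l}{n}$ functions $\Phi(t^\beta p_i)$ with $|\beta|\le l$ are linearly independent. They lie in $\Phi(F_{Nl+k_0}\otimes W)$ as soon as $k_0\ge\deg p_i$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
The two lemmas give
\[
m\binom{n+l}{n}\le C_0(Nl+k_0+1)^n\dim W\qquad\text{for all }l\ge0.
\]
Divide by $l^n$ and let $l\to\infty$. The number $k_0$, which depends on the solutions, drops out, and we obtain $m\le n!\,C_0N^n\dim W$.
\end{proof}

\section{Proof of Theorem \ref{mult}}
\label{proofmult}
Write $\mathfrak g=\nb\oplus\mathfrak q$, where $\nb\simeq\R^n$ is the nilradical of an opposite parabolic subalgebra. Recall that $G/Q$ is compact, and that for each $g\in G$ the map $\kappa_g(x)=g\exp(x)Q$ is an open embedding of $\nb$ in $G/Q$. The same formula embeds $\nb_\C\simeq\C^n$ as an open subset of $G_\C/Q_\C$.

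\begin{proof}[Proof of Theorem \ref{mult}]
Let $T\colon C^\infty(G/Q,\eta)\to C^\infty(G/H,\tau)$ be an intertwining operator, and let $\tau^\vee$ be the contragredient of $\tau$. Define a continuous linear form on $C^\infty(G/Q,\eta)\otimes V_\tau^\vee$ by
\[
\lambda_T(f\otimes w):=\langle (Tf)(e),w\rangle.
\]
It is $H$-invariant. It determines $T$, because $(Tf)(g)=T(g^{-1}\cdot f)(e)$.

Fix $g\in G$ and a basis $Z_1,\dots,Z_r$ of $\mathfrak h$, and put $W=V_\eta\otimes V_\tau^\vee$. The map $f\mapsto(x\mapsto f(g\exp x))$ identifies the elements of $C^\infty(G/Q,\eta)\otimes V_\tau^\vee$ with compact support in $\kappa_g(\nb)$ with $C_c^\infty(\R^n,W)$. Apply Lemma~\ref{coordinates} to $\mathfrak g=\nb\oplus\mathfrak q$ and $Y=-{\rm Ad}(g^{-1})Z_j$, and call the resulting polynomial maps $v_j$ and $b_j$. Since $\exp(-sZ_j)g=g\exp(sY)$, the element $Z_j$ acts on $C_c^\infty(\R^n,W)$ by
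\begin{equation}
\label{system}
L_j^g:=\partial_{v_j}-d\eta(b_j(x))\otimes1+1\otimes d\tau^\vee(Z_j).
\end{equation}
Hence $\lambda_T$ restricts to an element of $\Sol(L^g)$.

By Lemma~\ref{coordinates} in $G_\C$, the same $v_j$ is the vector field of the flow $\exp(-sZ_j)$ in the complex chart of $G_\C/Q_\C$. So $\dim\Lambda\le n$ by Lemma~\ref{conormal}. The maps $v_j$ and $b_j$ do not depend on $\eta$ or $\tau$, and the zeroth-order term of \eqref{system} has degree at most that of $b_j$. Theorem~\ref{local} thus gives a constant $C_g$, independent of $\eta$ and $\tau$, with
\[
\dim\Sol(L^g)|_U\le C_g\dim\eta\cdot\dim\tau.
\]

Finally, choose a finite set $\Gamma\subset G$ such that the open sets $\kappa_g(U)$, $g\in\Gamma$, cover $G/Q$. By a partition of unity, $\lambda_T$ is determined by its restrictions to these sets. We obtain an injection
\begin{equation}
\label{injection}
\Hom_G\bigl(C^\infty(G/Q,\eta),C^\infty(G/H,\tau)\bigr)\hookrightarrow\bigoplus_{g\in\Gamma}\Sol(L^g)|_U,
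\end{equation}
and the theorem holds with $C=\sum_{g\in\Gamma}C_g$.
\end{proof}

\section{Recovering the bound in Fact \ref{KO} (2)}
\label{borel}
As in \cite{KO} and \cite[Sect.~6]{T}, we remove the factor $\dim\eta$ by the Borel--Weil construction, here in a local form. We also use the following consequence of Casselman's subrepresentation theorem and the Casselman--Wallach theorem.

\begin{Fact}[{\cite[Chaps.~3 and 11]{W}}]
\label{casselman}
Every $\pi\in\hat G_{\rm smooth}$ is a quotient of $C^\infty(G/P,\eta)$ for some $\eta\in\hat P_{\rm f}$.
\end{Fact}

\begin{proof}[Proof of the ``if'' part of Fact \ref{KO} (2)]
By Fact~\ref{casselman} and \eqref{injection} for $Q=P$, it suffices to bound $\dim\Sol(L^g)|_U$ by a constant times $\dim\tau$, uniformly in $\eta\in\hat P_{\rm f}$. As a $\mathfrak p_\C$-module, $V_\eta$ is a direct sum of at most $\#\pi_0(P)$ irreducible modules, and the system \eqref{system} splits accordingly. So we may assume that $V_\eta$ is irreducible under $\mathfrak p_\C$.

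Choose $B\subset P_\C$, and write $\mathfrak p_\C=\mathfrak u\oplus\mathfrak b$, where $\mathfrak u\simeq\C^{n'}$ is the sum of the negative root spaces in $\mathfrak p_\C$. Let $v'_Y$ and $b'_Y$ be the maps of Lemma~\ref{coordinates} for this decomposition. Take a $\mathfrak b$-eigenvector $w_0\in V_\eta$, with character $\chi$, and put $w(\zeta)=e^{d\eta(\zeta)}w_0$ for $\zeta\in\R^{n'}\subset\mathfrak u$. The Taylor coefficients of $w$ span $\mathcal U(\mathfrak u)w_0=V_\eta$, and hence so do its values on any neighborhood of $0$. Lemma~\ref{coordinates} gives
\[
d\eta(Y)w(\zeta)=\bigl(\partial_{v'_Y}+\chi(b'_Y(\zeta))\bigr)w(\zeta)\qquad(Y\in\mathfrak p_\C).
\]
Define a continuous map $\mathcal I\colon C_c^\infty(\R^{n+n'},V_\tau^\vee)\to C_c^\infty(\R^n,V_\eta\otimes V_\tau^\vee)$ by
\[
(\mathcal I\phi)(x)=\int_{\R^{n'}}w(\zeta)\otimes\phi(x,\zeta)\,d\zeta.
\]
Integration by parts gives $L_j^g\circ\mathcal I=\mathcal I\circ\widetilde L_j$, where, with $Y=b_j(x)$,
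\[
\widetilde L_j=\partial_{v_j}+\partial_{v'_Y}+\operatorname{div}_\zeta v'_Y(\zeta)-\chi(b'_Y(\zeta))+d\tau^\vee(Z_j).
\]
So $u\mapsto u\circ\mathcal I$ maps $\Sol(L^g)$ to $\Sol(\widetilde L)$. Suppose that $u\circ\mathcal I$ vanishes on the unit ball $\widetilde U\subset\R^{n+n'}$. Testing it on $\phi_1(x)\phi_2(\zeta)$, with $\phi_1$ supported in $U$ and $\phi_2$ supported near $0$, we see that $u$ vanishes on $U$. Hence $\dim\Sol(L^g)|_U\le\dim\Sol(\widetilde L)|_{\widetilde U}$.

By two applications of Lemma~\ref{coordinates}, the first-order part of $\widetilde L_j$ is the vector field of the flow $\exp(-sZ_j)$ in the chart $(x,\zeta)\mapsto g\exp(x)\exp(\zeta)B$ of $G_\C/B$. It does not depend on $\eta$ or $\tau$, and the zeroth-order part has bounded degree. Since $H_\C$ has finitely many orbits on $G_\C/B$, Lemma~\ref{conormal} and Theorem~\ref{local} apply with $W=V_\tau^\vee$. They give $\dim\Sol(\widetilde L)|_{\widetilde U}\le C\dim\tau$, as required.
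\end{proof}

\end{document}
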